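\documentclass[11pt]{article}

\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{df}[thm]{Definition}
\newtheorem{lm}[thm]{Lemma}

\newcommand{\qed}{\hspace*{\fill} $\Box$}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\freq}{\mathrm{freq}}
\newcommand{\HSF}{\mathcal{HSF}}
\newcommand{\Ex}{\mathbb{E}}

\title{Random deletion suffices to test every property of hierarchical scale-free multigraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Ito showed that every property is testable with a constant number of queries on hierarchical scale-free (HSF) multigraphs whose power-law exponent exceeds two. We give a short, self-contained proof. The new observation is that these graphs fall apart under independent random deletion: once the hubs and a small random fraction of the other vertices are removed, most vertices lie in components of bounded size. The tester samples these components by breadth-first search. The proof needs neither the Newman--Sohler theorem nor the local simulation of a sequential partitioning algorithm.
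\end{abstract}

\section{Introduction}

A property tester reads a small part of a large graph and decides whether the graph has a given property or is far from having it. Newman and Sohler~\cite{NS} proved that a constant number of queries suffices for every property on a hyperfinite class of bounded-degree graphs. Scale-free networks, however, contain hubs of unbounded degree. Building on a model of Shigezumi, Uno, and Watanabe~\cite{SUW}, Ito~\cite{Ito} defined a class of such networks, called HSF, and obtained the following result (Theorem~\ref{th:testable} below):

\begin{quote}
{\em On HSF with exponent $\gamma>2$, each property has a constant-query tester.}
\end{quote}

Ito's argument builds a partition into small pieces by a weighted coloring of a contraction tree, turns it into a partitioning oracle, and then appeals to the analysis of Newman and Sohler. We show that one coin toss per vertex already produces a suitable partition. The resulting proof uses no outside result beyond elementary probability.

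\subsection{Definitions}

We use the model of~\cite{Ito}. A {\em graph} $G=(V,E)$ is undirected and may have parallel edges but no loops, and $n=|V|$. For disjoint $X,Y\subseteq V$, let $e(X,Y)$ be the number of edges between $X$ and $Y$, and put $d(X)=e(X,V\setminus X)$. The degree of $v$ is $d(v)=d(\{v\})$. {\em Contracting} a vertex set merges it into one vertex, discards the edges inside it, and keeps all other edges with their multiplicities. A {\em property} is a family of graphs closed under isomorphism.

\begin{df}[distance]
For $n$-vertex graphs $G$ and $G'$, $\dist(G,G')$ is $1/n$ times the least number of edge insertions and deletions that make $G$ isomorphic to $G'$. For a property $P$, $\dist(G,P)$ is the least distance from $G$ to an $n$-vertex member of $P$, or $\infty$ if there is none.
\end{df}

\begin{df}[testers]
A {\em tester} for $P$ on a class $\mathcal C$ is given $n$ and $\epsilon>0$, and may query the degree or the $i$th neighbor of any vertex of a graph $G\in\mathcal C$. It accepts with probability at least $2/3$ if $G\in P$, and rejects with probability at least $2/3$ if $\dist(G,P)>\epsilon$. Its number of queries is bounded independently of $n$.\footnote{As in \cite{Ito,NS}, only queries are counted, and the decision rule may depend non-uniformly on $n$, since $P$ need not be decidable.} If there is a tester, $P$ is {\em testable} on $\mathcal C$.
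\end{df}

\begin{df}[isolated cliques~\cite{II,Ito}]
A clique $Q$ is {\em isolated} if $d(Q)<|Q|$. The union of two distinct intersecting isolated cliques is a {\em double clique}. The graph $\mathcal E(G)$ arises from $G$ by contracting each double clique and each remaining isolated clique.
\end{df}

A double clique is an entire connected component, and its two cliques have equal size. Indeed, call them $A$ and $B$ with $|A|\le|B|$, and put $s=|A\cap B|\geq 1$ and $r=|B\setminus A|\geq 1$. Then
\[
sr\le e(A\cap B,B\setminus A)\le d(A)\le |A|-1\le |B|-1=s+r-1\le sr .
\]
So $|A|=|B|$, every edge leaving $A$ joins $A\cap B$ to $B\setminus A$, and symmetrically for $B$. An isolated clique meeting $A\cup B$ therefore lies in $A$ or $B$, and equals it by size. Thus $\mathcal E(G)$ is well defined.\footnote{The definition in \cite{Ito} mentions the case $r=1$. The case $s=1$ can also occur, and we treat it in the same way.}

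\begin{df}[hyperfinite~\cite{Elek}]
A class is {\em hyperfinite} if for every $\eta>0$ there is a $t$ such that each of its graphs can be split into components of at most $t$ vertices by deleting at most $\eta n$ edges.
\end{df}

\subsection{Our contribution and related work}

\begin{df}[hierarchical scale-free graphs~\cite{Ito}]
Let $c,\gamma>1$ and let $n_0$ be a positive integer. A graph $G$ belongs to $\HSF(c,\gamma,n_0)$ if:
\begin{itemize}
\item[(i)] for each $i\ge2$, at most $cni^{-\gamma}$ vertices have degree $i$; and
\item[(ii)] in the sequence $G_0=G$, $G_{i+1}=\mathcal E(G_i)$, every graph with at least $n_0$ vertices has an isolated clique of size at least two.
\end{itemize}
\end{df}

Our contribution is the analysis of the following procedure, where $\delta$ and $t$ are positive integers and $0<p<1$.

\medskip
\noindent
\textbf{procedure} {\sc Shatter}($G,\delta,p,t$)\\
\textbf{begin}\\
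1 \hspace{1em} mark every vertex of degree greater than $\delta$\\
2 \hspace{1em} mark every other vertex independently with probability $p$\\
3 \hspace{1em} $H:=G$ minus all edges incident to marked vertices\\
4 \hspace{1em} \textbf{return} $F:=H$ minus all edges in components of more than $t$ vertices\\
\textbf{end.}
\medskip

Call a graph {\em $(\delta,t)$-shattered} if its degrees are at most $\delta$ and its components have at most $t$ vertices. The output $F$ is always such a graph, with vertex set $V$.

\begin{thm}\label{th:shatter}
For all $c>1$, $\gamma>2$, $n_0\geq 1$, and $\eta>0$, there are $\delta,p,t$ such that {\sc Shatter} deletes at most $\eta n$ edges in expectation from any $G\in\HSF(c,\gamma,n_0)$. In particular, this class is hyperfinite.
\end{thm}

Sampling the components of $F$ then gives the main theorem of~\cite{Ito}.

\begin{thm}[Ito]\label{th:testable}
If $\gamma>2$, then every property is testable on $\HSF(c,\gamma,n_0)$.
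\end{thm}

\paragraph{Related work}
The shortest earlier route to Theorem~\ref{th:testable} that we know has three stages after the removal of hubs. The first is Ito's proof of hyperfiniteness. The second is a partitioning oracle, such as that of Hassidim, Kelner, Nguyen, and Onak~\cite{HKNO}. This oracle, like the faster ones for minor-free graphs~\cite{LR,KSS}, locally simulates a global algorithm whose later choices depend on its earlier ones. The third is the estimation of component frequencies, due to Newman and Sohler~\cite{NS} and streamlined by Basu, Kumar, and Seshadhri~\cite{BKS}. Theorem~\ref{th:shatter} replaces the first two stages at once. The third is not new, and we prove it in Section~\ref{sec:test} for completeness.

From \cite{Ito} we take the removal of hubs, the structure tree, and the observation that contracting an isolated clique does not increase degrees. Confining a random component by many disjoint small cuts is a classical argument in percolation. A guiding example is the canopy tree, the local limit of large complete binary trees, whose critical probability is one (see, e.g., \cite{BPT}). We have not found this argument applied to HSF before.

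For other classes of unbounded degree, every property can be tested with polylogarithmically many queries on forests~\cite{KY} and on outerplanar graphs~\cite{BKN}.

\section{Hyperfiniteness by Random Deletion}

Throughout this section, $G\in\HSF(c,\gamma,n_0)$ and $\gamma>2$.

\subsection{Degree bounding}

By condition (i), the number of edges incident to vertices of degree greater than $\delta$ is at most
\begin{equation}\label{eq:hubs}
\sum_{i>\delta} cn\,i^{1-\gamma}\le \frac{c\,\delta^{2-\gamma}}{\gamma-2}\,n .
\end{equation}

\subsection{The structure tree}

By condition (ii), the sequence $G_0,G_1,\ldots$ stabilizes at a graph with fewer than $n_0$ vertices. Each vertex of each $G_i$ stands for the subset of $V$ that was merged into it. We call these subsets, and $V$ itself, {\em clusters}. Any two clusters are nested or disjoint, so the distinct clusters form a tree under inclusion. Its root is $V$ and its leaves are the singletons.

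\begin{lm}\label{lm:tree}
If a cluster $W$ has parent $W'$, then
\begin{equation}\label{eq:key}
d(W')\le e(W,W'\setminus W)\le d(W),
\end{equation}
and $W'$ has at most $\max\{2d(W)+1,\,n_0\}$ children.
\end{lm}

\noindent
{\em Proof}:
The second inequality in (\ref{eq:key}) is trivial. Suppose that $W'$ is created by contracting a set $Q$ in some $G_i$, so that $Q$ is the set of its children. Recall that contraction preserves the number of edges between disjoint clusters. If $Q$ is an isolated clique, both claims follow from
\[
d(W')\le |Q|-1\le e(W,W'\setminus W).
\]
If $Q$ is a double clique, then $d(W')=0$. Its two cliques intersect and have the same size, which is at most $d(W)+1$, so $|Q|\le 2d(W)+1$. Finally, if no contraction creates $W'$, then $W'=V$, so $d(W')=0$ and $W'$ has fewer than $n_0$ children. \qed

\subsection{Proof of Theorem~\ref{th:shatter}}

Fix an integer $k>\delta$ and put $b=\max\{2\delta+1,n_0\}$. For $v\in V$, let $W_0(v)=\{v\}$ and let $W_{i+1}(v)$ be the parent of $W_i(v)$, where the root counts as its own parent. We say that $v$ {\em escapes} if its component in $H$ is not contained in $W_k(v)$. We show that escaping is rare, and that most vertices of a large component must escape.

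\begin{lm}\label{lm:rare}
Each vertex escapes with probability at most $(1-p^\delta)^{k-\delta}$.
\end{lm}

\noindent
{\em Proof}:
Write $W_i=W_i(v)$. We may assume that $d(v)\le\delta$ and $W_k\ne V$, since otherwise $v$ cannot escape. By (\ref{eq:key}),
\[
\delta\ge d(W_0)\ge d(W_1)\ge\cdots\ge d(W_k)\ge0 ,
\]
so $d(W_{i+1})=d(W_i)$ for at least $k-\delta$ indices $i<k$. For such an index, equality holds throughout (\ref{eq:key}), so every edge leaving $W_i$ ends in $W_{i+1}\setminus W_i$. Let $N_i\subseteq W_{i+1}\setminus W_i$ be the set of outer ends of these edges.

The sets $N_i$ are pairwise disjoint and have at most $\delta$ vertices each. Hence the events ``all of $N_i$ is marked'' are independent, and each has probability at least $p^\delta$. If one of them occurs, then no edge of $H$ leaves the corresponding $W_i$, and $v$ does not escape. \qed

\begin{lm}\label{lm:few}
In each component $C$ of $H$, at most $b^k$ vertices do not escape.
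\end{lm}

\noindent
{\em Proof}:
We may assume that $|C|\ge2$, so all vertices of $C$ have degree at most $\delta$ in $G$. Applying Lemma~\ref{lm:tree} upward from these vertices shows that every cluster $X$ meeting $C$ has $d(X)\le\delta$ and at most $b$ children.

Let $W$ be the smallest cluster containing $C$. If $v\in C$ does not escape, then $\{v\}\subseteq W\subseteq W_k(v)$. So the leaf $\{v\}$ is reached from $W$ in at most $k$ downward steps through clusters meeting $C$. There are at most $b$ choices at each step, and hence at most $b^k$ such leaves. \qed

\medskip
\noindent
{\em Proof of Theorem~\ref{th:shatter}}:
Put $t=2b^k$. By Lemma~\ref{lm:few}, in any component of $H$ with more than $t$ vertices, at least half of the vertices escape. Line~4 therefore deletes at most $2\delta$ edges per escaping vertex. Line~3 deletes the edges counted in (\ref{eq:hubs}), and at most $\delta$ edges per randomly marked vertex. By Lemma~\ref{lm:rare}, the expected number of deleted edges is at most
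\[
\left(\frac{c\,\delta^{2-\gamma}}{\gamma-2}+\delta p+2\delta\,(1-p^\delta)^{k-\delta}\right)n .
\]
Choose first $\delta$ large, then $p$ small, and then $k$ large, so that each of the three terms is at most $\eta/3$. These choices do not depend on $G$. Some outcome deletes at most the expected number of edges, which gives hyperfiniteness. \qed

\section{Testing Algorithm}\label{sec:test}

Fix a property $P$ and $\epsilon>0$. Put $\eta=\epsilon/12$, take $\delta,p,t$ from Theorem~\ref{th:shatter}, and let $F$ be the output of {\sc Shatter}.

\subsection{Sampling components}

The component of a vertex $v$ in $F$ is found by breadth-first search. On first meeting a vertex, we query its degree and decide whether it is marked; the decision is stored for all later searches. We read the neighbor lists of unmarked vertices only. If the search reaches more than $t$ unmarked vertices, we stop, because $v$ is then isolated in $F$. At most $t$ lists are read, so the search makes at most $2\delta t+1$ queries.

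Let $M$ be the number of isomorphism types of connected $(\delta,t)$-shattered graphs. It is finite, since edge multiplicities are at most $\delta$. For a $(\delta,t)$-shattered graph $J$, let $\freq(J)\in\mathbb R^M$ be the distribution of the type of the component containing a uniformly random vertex.

\begin{lm}\label{lm:freq}
If $J$ and $J'$ are $(\delta,t)$-shattered graphs on $n$ vertices, then
$\dist(J,J')\le\delta\,\|\freq(J)-\freq(J')\|_1$.
\end{lm}

\noindent
{\em Proof}:
Pair components of $J$ with isomorphic components of $J'$ for as long as possible. The two graphs have equally many vertices in unpaired components, and together they have $n\|\freq(J)-\freq(J')\|_1$ such vertices. Delete the edges of the unpaired components of $J$, and build those of $J'$ on the freed vertices. This costs at most $\delta$ edits per unpaired vertex. \qed

\subsection{The algorithm}

Let $\ell=\lceil(\delta M/\eta)^2\rceil$.

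\medskip
\noindent
\textbf{procedure} {\sc Test}($G$)\\
\textbf{begin}\\
1 \hspace{1em} choose $\ell$ independent uniform vertices and find their components in $F$\\
2 \hspace{1em} $f:=$ the empirical distribution of the $\ell$ types\\
3 \hspace{1em} $F':=$ an $n$-vertex $(\delta,t)$-shattered graph minimizing $\|\freq(F')-f\|_1$\\
4 \hspace{1em} accept if $\dist(F',P)\le\epsilon/2$, and reject otherwise\\
\textbf{end.}

\medskip
\noindent
{\em Proof of Theorem~\ref{th:testable}}:
Only line~1 makes queries. It makes at most $\ell(2\delta t+1)$ of them, a number depending only on $c,\gamma,n_0$, and $\epsilon$.

Given $F$, each coordinate of $f$ is an average of $\ell$ independent indicators. Its mean is the corresponding coordinate of $\freq(F)$, and its standard deviation is at most $1/(2\sqrt\ell)$. Hence $\Ex\|f-\freq(F)\|_1\le M/(2\sqrt\ell)$. Since $F$ is itself a candidate in line~3,
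\[
\|\freq(F')-\freq(F)\|_1\le2\,\|f-\freq(F)\|_1 .
\]
Theorem~\ref{th:shatter} and Lemma~\ref{lm:freq} now give
\[
\Ex\,\dist(G,F')\le\Ex\,\dist(G,F)+\Ex\,\dist(F,F')
\le\eta+\frac{\delta M}{\sqrt\ell}\le\frac{\epsilon}{6}.
\]
By Markov's inequality, $\dist(G,F')\le\epsilon/2$ with probability at least $2/3$. Suppose that this holds. If $G\in P$, then $\dist(F',P)\le\epsilon/2$ and the algorithm accepts. If $\dist(G,P)>\epsilon$, then $\dist(F',P)>\epsilon/2$ by the triangle inequality, and it rejects. \qed

\section{Summary and future work}

Independent random deletion proves both the hyperfiniteness of HSF and the testability of all its properties, for every $c>1$, $\gamma>2$, and $n_0$. The hierarchy enters only through Lemma~\ref{lm:tree}, and the power law only through (\ref{eq:hubs}).

We neither use nor reprove the deterministic partitioning oracle stated in~\cite{Ito}, and random marks avoid a difficulty with it. Long paths belong to HSF when $c\ge2^\gamma$ and $n_0\ge2$, and they are contracted inward from their ends. In the partition of~\cite{Ito}, the piece containing an inner vertex then depends on its distance from an end, which a bounded neighborhood does not reveal.

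The price of the simpler proof is in the constants. Our $t$ is doubly exponential in a power of $1/\epsilon$, whereas the global partition of~\cite{Ito} has pieces of polynomial size, and our query bound is triply exponential. It would be interesting to find the optimal query complexity, and to know whether random deletion still works when isolated cliques are replaced by the isolated dense subgraphs of~\cite{II}.

\begin{thebibliography}{99}

\bibitem{BKN}
J.~Babu, A.~Khoury, and I.~Newman:
Every property of outerplanar graphs is testable,
Proc. APPROX/RANDOM 2016, LIPIcs, Vol.~60, 2016, Article~21.

\bibitem{BKS}
S.~Basu, A.~Kumar, and C.~Seshadhri:
The complexity of testing all properties of planar graphs, and the role of isomorphism,
arXiv:2108.10547, 2021.

\bibitem{BPT}
D.~Beringer, G.~Pete, and \'A.~Tim\'ar:
On percolation critical probabilities and unimodular random graphs,
arXiv:1609.07043, 2016.

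\bibitem{Elek}
G.~Elek:
$L^2$-spectral invariants and convergent sequences of finite graphs,
Journal of Functional Analysis, Vol.~254, No.~10, 2008, pp.~2667--2689.

\bibitem{HKNO}
A.~Hassidim, J.~A.~Kelner, H.~N.~Nguyen, and K.~Onak:
Local graph partitions for approximation and testing,
Proc. FOCS 2009, pp.~22--31.

\bibitem{Ito}
H.~Ito:
Every property is testable on a natural class of scale-free multigraphs --- ver.~2,
arXiv:1504.00766, 2015.
(Conference version: Proc. ESA 2016, LIPIcs, Vol.~57, pp.~51:1--51:12.)

\bibitem{II}
H.~Ito and K.~Iwama:
Enumeration of isolated cliques and pseudo-cliques,
ACM Transactions on Algorithms, Vol.~5, No.~4, 2009, Article~40.

\bibitem{KSS}
A.~Kumar, C.~Seshadhri, and A.~Stolman:
Random walks and forbidden minors III: $\mathrm{poly}(d/\epsilon)$-time partition oracles for minor-free graph classes,
arXiv:2102.00556, 2021.

\bibitem{KY}
M.~Kusumoto and Y.~Yoshida:
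Testing forest-isomorphism in the adjacency list model,
Proc. ICALP 2014, LNCS 8572, pp.~763--774.

\bibitem{LR}
R.~Levi and D.~Ron:
A quasi-polynomial time partition oracle for graphs with an excluded minor,
Proc. ICALP 2013, LNCS 7965, pp.~709--720.

\bibitem{NS}
I.~Newman and C.~Sohler:
Every property of hyperfinite graphs is testable,
SIAM J. Comput., Vol.~42, No.~3, 2013, pp.~1095--1112.

\bibitem{SUW}
T.~Shigezumi, Y.~Uno, and O.~Watanabe:
A new model for a scale-free hierarchical structure of isolated cliques,
Journal of Graph Algorithms and Applications, Vol.~15, No.~5, 2011, pp.~661--682.

\end{thebibliography}

\end{document}
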